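\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\g{\mathfrak{g}}
\def\Q{\mathcal{Q}}
\def\Sing{\mathscr{S}}
\def\eps{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bO}{\mathrm{O}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A short proof of the local Weyl laws\\ for sub-Riemannian Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} obtained small-time expansions of sub-Riemannian heat traces in three situations: equiregular, nilpotentizable and real analytic. We deduce all three from one formula for the heat kernel along the diagonal, which is uniform near singular points and is proved from scratch. We keep the theorem numbers of \cite{CHT}. The classical results that we use are stated in Appendix \ref{app_facts}.

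\paragraph{Setting.}
Let $M$ be a compact connected manifold of dimension $n$, with a smooth positive measure $\mu$. Let $X=(X_1,\ldots,X_m)$ be smooth vector fields whose brackets of length at most $r$ span $TM$. They generate a module $D$ of vector fields and define a sub-Riemannian (sR) metric $g$. We denote by $e$ the heat kernel of
$$
\triangle=\sum_{i=1}^m\big(X_i^2+\mathrm{div}_\mu(X_i)X_i\big),
$$
by $N(\lambda)$ the number of eigenvalues of $-\triangle$ in $[0,\lambda]$, and by $\mathcal{M}_f$ the multiplication by $f$.

Let $D^j(q)$ be the span at $q$ of the brackets of length at most $j$, and let $\Q(q)=\sum_j j\dim(D^j(q)/D^{j-1}(q))$. The \emph{singular set} $\Sing$ consists of the points near which some $\dim D^j$ is not constant. A submanifold $S$ is \emph{equisingular} if $\dim D^j$ and $n_j^S=\dim(D^j\cap TS)$ are constant on $S$ for all $j$. Its Hausdorff dimension is then $\Q^S=\sum_jj(n_j^S-n_{j-1}^S)$, see \cite{GJ}. We write $\widehat e^{\,q}$ for the heat kernel of the nilpotentization at $q$. Nilpotentizing successively at $q_1,\ldots,q_l$ gives the kernel $\widehat e^{\,q_1,\ldots,q_l}$.

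\paragraph{Weyl laws.}
We say that a \emph{Weyl law of type $(\gamma,k,\ell)$} holds if the following two conditions are met. First, for every $f\in C^\infty(M)$ there are $G_0,\ldots,G_n\in C^\infty(\R)$ such that
\begin{equation}\label{full}
\Tr(\mathcal{M}_fe^{t\triangle})=\frac1{t^\gamma}\sum_{i=0}^nG_i(t^{1/\ell})\,|\ln t|^i,\qquad 0<t<1.
\end{equation}
Second, there is a finite positive measure $\nu\neq0$ such that, for every $f\in C^0(M)$,
\begin{equation}\label{lead}
\Tr(\mathcal{M}_fe^{t\triangle})=\Big(\int_Mf\,d\nu+\mathrm{o}(1)\Big)\frac{|\ln t|^k}{t^\gamma}\qquad\text{as }t\to0^+.
\end{equation}
In that case the local Weyl measure of \cite{CHT} exists and equals $\nu/\nu(M)$, and Karamata's theorem gives
$$
N(\lambda)\sim\frac{\nu(M)}{\Gamma(\gamma+1)}\,\lambda^\gamma\ln^k\lambda\qquad\text{as }\lambda\to+\infty.
$$

The equiregular case goes back to M\'etivier \cite{Met} and Ben Arous \cite{BA}. For general structures, $N(\lambda)$ and $e(t,q,q)$ are bounded above and below in terms of volumes of sR balls \cite{FP,JS}, and these volumes are estimated in \cite{NSW}. Chen, Chen and Li \cite{CCL} combined such bounds with resolution of singularities to find the order of growth of $N(\lambda)$ for homogeneous vector fields. For the expansions in the general singular cases below, the only earlier proof known to us is that of \cite{CHT}.

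\paragraph{Equiregular sR structures.}

\begin{mainthm}{I}\label{thmI}
If $\Sing=\emptyset$, a Weyl law of type $(\Q/2,0,1)$ holds, with no logarithm in \eqref{full}, and $\nu$ has the smooth density $\widehat e^{\,q}(1,0,0)$ with respect to $\mu$.
\end{mainthm}

\paragraph{Singular sR structures.}
Suppose that $M$ has a Whitney stratification by equisingular submanifolds, with $M\setminus\Sing$ counted as one stratum. We write $S<S'$ if $S\neq S'$ and $S\subset\overline{S'}$. Let $\kappa$ be the largest of the $\Q^S$. Let $m_j(S)$ be the largest number of strata of Hausdorff dimension \emph{at least} $j$ in a chain $S=S_1<S_2<\cdots$, and let $m_j=\max_Sm_j(S)\leq n+1$. The integers $\kappa$ and $m_\kappa$ are called $\Q^s$ and $m_s$ in \cite{CHT}. We call $S$ \emph{leading} if $\Q^S=\kappa$ and $m_\kappa(S)=m_\kappa$.

As in \cite{CHT}, $D$ is \emph{$\Sing$-nilpotentizable} if each $q\in\Sing$ is the center of a chart $\phi^q$ such that $\phi^q_*X=\widehat X^qB^q$. Here $\widehat X^q$ is the nilpotentization of $X$, the matrix $B^q$ is smooth and invertible, and all data depend smoothly on $q$, locally along each stratum.

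\begin{mainthm}{II.1}\label{thmII1}
If $D$ is $\Sing$-nilpotentizable, a Weyl law of type $(\kappa/2,m_\kappa-1,2)$ holds, and a term $t^{-j/2}|\ln t|^i$ can occur in the expansion only if $i<m_j$. The measure $\nu$ is carried by the leading strata, and its support is the closure of their union. On each of them it has a smooth density, which is obtained by integrating multiple nilpotentizations of the heat kernel.
\end{mainthm}

Section \ref{sec_density} gives the rule for computing the density. It also gives the explicit formulas when $\Sing$ is a single stratum, including the two-term expansion when $\Q^\Sing=\Q^{M\setminus\Sing}$.

\begin{mainthm}{II.2}\label{thmII2}
Assume that $M$ is real analytic and that $D$ is locally generated by real analytic vector fields; $g$ and $\mu$ need only be smooth. Then a Weyl law of type $(\gamma,k,\ell)$ holds for some rational $\gamma\geq\kappa/2$, some $k\in\{0,\ldots,n\}$ and some $\ell\in\N^*$. The numbers $\gamma$ and $k$ depend only on $D$. The support of $\nu$ is subanalytic and is stratified by equisingular submanifolds.
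\end{mainthm}

The statements in the December 2022 version of \cite{CHT} contain three further assertions about the powers of the logarithm:
\begin{itemize}
\item that the sum in \eqref{full} stops at $i=k$, with a similar restriction in Theorem II.1;
\item that $\gamma=\kappa/2$ forces $k\geq m_\kappa-1$ in the analytic case;
\item that $k$ is at most the largest number of singular strata in a chain \cite[Theorem 9.1]{CHT}.
\end{itemize}
These assertions are false, as we show by examples in Section \ref{sec_examples}, and the statements above are corrected accordingly. We do not discuss the other results of \cite{CHT}, such as the microlocal Weyl law or quantum ergodicity.

\paragraph{The heat kernel as a function of the bracket determinants.}
Let $\g=\g_1\oplus\cdots\oplus\g_r$ be the free nilpotent Lie algebra of step $r$ with generators $v_1,\ldots,v_m$. Complete them by iterated brackets to a basis $v_1,\ldots,v_d$, declared orthonormal, and let $w_a$ be the length of $v_a$. Substituting $X_i$ for $v_i$ in brackets of length at most $r$ defines a linear map $v\mapsto X_v$. We set
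\begin{equation}\label{defp}
p(q,\eps)=\Big(\eps^{w_{a_1}+\cdots+w_{a_n}}\,{\det}_\mu\big(X_{v_{a_1}},\ldots,X_{v_{a_n}}\big)(q)\Big)_{a_1<\cdots<a_n}\ \in\ \Lambda^n\g^*.
\end{equation}
This vector is nonzero for $\eps\neq0$. Its sign depends on a local orientation and will not matter. We call \emph{amplitude} a smooth function $F$ of $p\in\Lambda^n\g^*\setminus\{0\}$, and possibly of other variables, such that $F(\lambda p)=|\lambda|^{-1}F(p)$ for $\lambda\neq0$.

\begin{mainthm}{A}\label{thmA}
For every smooth sR structure there are amplitudes $F_j(q,p)$ such that, for every $J\geq1$,
$$
e(\eps^2,q,q)=\sum_{j<J}\eps^jF_j\big(q,p(q,\eps)\big)+\bO\Big(\frac{\eps^J}{|p(q,\eps)|}\Big),
$$
uniformly in $q\in M$ and $\eps\in(0,1]$. Each term of the sum is an even function of $\eps\neq0$. The amplitude $F_0=F_0(p)$ is positive and depends only on $\g$.
\end{mainthm}

The singular behavior of the heat kernel is therefore that of the explicit map $p$. When $p$ is analytic, one application of Hironaka's theorem and a Mellin transform give Theorem \ref{thmII2}, by the method of Atiyah \cite{At} and Bernstein--Gelfand \cite{BG}. This proof consists of Sections \ref{sec_kernel}, \ref{sec_prelim} and \ref{sec_proofII2}. It replaces the near-diagonal expansion of \cite{CHT0}, the iterated $(J+K)$-decomposition and the subanalytic preparation of strata, charts and kernels used in \cite{CHT}. For Theorem \ref{thmII1} we keep two ideas of \cite{CHT}, transverse dilations and multiple nilpotentization, and we replace the nested integrals by the single identity \eqref{recursion}.

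Theorem \ref{thmA} is proved by the lifting method of Rothschild and Stein \cite{RS}, in the spirit of \cite{Fol,Good}; for its use with heat kernels, see \cite{BA,JS}. The point is that the fiber of the lifting over the diagonal is a \emph{linear} subspace of $\g$, and that after rescaling its Pl\"ucker coordinates are $p(q,\eps)$. The idea of following these subspaces in the Grassmannian comes from Androulidakis, Mohsen and Yuncken \cite{AMY} and Mohsen \cite{Moh,Moh2}, who use it to study hypoellipticity and tangent cones.

\section{The heat kernel along the diagonal}\label{sec_kernel}

In Sections \ref{sec_lift} and \ref{sec_proofA}, $M$ need not be compact. Then $\triangle$ is the Friedrichs extension, and the estimates are locally uniform in $q$.

We identify $\g$ with its simply connected group. Let $Y_i$ be the left-invariant vector field generated by $v_i$, let $\delta_\eps$ be the multiplication by $\eps^j$ on $\g_j$, and let $\mathsf{d}=\sum_aw_a$. For a function $\varphi$ on $\g$ we set $\varphi_\eps=\eps^{-\mathsf d}\varphi\circ\delta_{1/\eps}$. The operator $L_0=\sum_{i\leq m}Y_i^2$ satisfies $e^{tL_0}u=u*h_{\sqrt t}$ for a Schwartz function $h$ (Appendix \ref{app_facts}).

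\subsection{Lifting}\label{sec_lift}

Set $\Phi_q(v)=\exp(X_v)(q)$ and $\beta_qv=X_v(q)$. Since $d\Phi_q(0)=\beta_q$ is onto, $\Phi_q$ is a submersion on a small closed ball $\mathcal B\subset\g$ centered at $0$.

\begin{lemma}\label{lem_lift}
If $\mathcal B$ is small enough, the following holds.
\begin{enumerate}
\item In local coordinates, $\Phi_q(v)-q=\Theta(q,v)\beta_qv$ on $\mathcal B$, where $\Theta$ is a smooth matrix with positive determinant and $\Theta(q,0)=\mathrm{id}$.
\item There are vector fields $\widetilde X_i^q$ on $\mathcal B$, smooth in $q$ and $\Phi_q$-related to $X_i$, such that $\eps\delta_\eps^*\widetilde X_i^q$ extends smoothly to $\eps=0$ with value $Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector field is invariant under its own flow. Hence the first claim holds with $\Theta(q,v)=\int_0^1d\exp(sX_v)(q)\,ds$.

Let $V=X_{\delta_\eps v}$, which is $\bO(\eps)$ in $C^\infty$. For bounded $u\in\g$, variation of constants and Taylor's formula give
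$$
d\Phi_q(\delta_\eps v)\,u=\int_0^1\exp(sV)_*X_u\,ds=\sum_{j<r}\frac{(-\mathrm{ad}\,V)^j}{(j+1)!}X_u+\bO(\eps^r),
$$
where the vector fields are evaluated at $\Phi_q(\delta_\eps v)$. Take $u=Y_i(\delta_\eps v)$. By the formula for the differential of the exponential map of a Lie group, this means that
$$
\sum_{j<r}\frac{(-\mathrm{ad}\,\delta_\eps v)^j}{(j+1)!}\,u=v_i.
$$
For $l\leq r$, the coefficient of $\eps^{l-1}$ in the two sums is the same combination of brackets of length $l$. So the error $E_i(q,v)=X_i(\Phi_q(v))-d\Phi_q(v)Y_i(v)$ satisfies $E_i(q,\delta_\eps v)=\bO(\eps^r)$. Let $\Xi(q,v)$ be a smooth right inverse of $d\Phi_q(v)$, and set $\widetilde X_i^q=Y_i+\Xi E_i$. Then
$$
\eps\delta_\eps^*\widetilde X_i^q(v)-Y_i(v)=\eps\,\delta_{1/\eps}\big((\Xi E_i)(q,\delta_\eps v)\big).
$$
Since all weights are at most $r$, this is smooth and vanishes at $\eps=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec_proofA}

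\paragraph{A parametrix on $\g$.}
Let $L^q$ be the transpose, with respect to $dv$, of $\sum_i\big((\widetilde X_i^q)^2+(\mathrm{div}_\mu(X_i)\circ\Phi_q)\widetilde X_i^q\big)$. By Lemma \ref{lem_lift}, $\eps^2\delta_\eps^*L^q$ is smooth in $\eps$ and equals $L_0$ at $\eps=0$. Taylor's formula for the coefficients of $L^q$ at $v=0$ gives, for every $J$,
\begin{equation}\label{taylor}
\eps^2\delta_\eps^*L^q=\sum_{i<J}\eps^iL_i+\eps^JL_{J,\eps}\qquad\text{on }\delta_{1/\eps}\mathcal B.
\end{equation}
Each $L_i$ has coefficients that are polynomial in $v$ and smooth in $q$, and $\eps^2\delta_\eps^*L_i=\eps^iL_i$ for all $\eps\neq0$. The coefficients of $L_{J,\eps}$ are bounded by a constant times a power of $1+|v|$, uniformly in $\eps\in(0,1]$.

We define $k_0=h$ and, for $j\geq1$,
$$
\varphi_j=\sum_{i=1}^jL_ik_{j-i},\qquad k_j=\int_0^1s^{j/2-1}\,(\varphi_j)_{\sqrt s}*h_{\sqrt{1-s}}\ ds.
$$
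By induction, $k_j$ is a Schwartz function depending smoothly on $q$. Indeed, on each half of $[0,1]$, one factor of the convolution is bounded in the Schwartz space and the other has bounded absolute moments of every order. As the group law is polynomial, the convolution is bounded in the Schwartz space. The same induction gives $k_j\circ\delta_{-1}=(-1)^jk_j$.

Set $K_j(t)=t^{j/2}(k_j)_{\sqrt t}$. By scaling, the definition of $k_j$ is Duhamel's formula for the equation $\partial_tK_j=\sum_{i=0}^jL_iK_{j-i}$. Let $\chi$ be a cut-off function supported in the interior of $\mathcal B$ and equal to $1$ near $0$, and set $K=\chi\sum_{j<J}K_j$, with $J>\mathsf d$. Then $K(t)\,dv$ tends to the Dirac mass at $0$ as $t\to0^+$. Moreover, by \eqref{taylor},
\begin{equation}\label{error}
(\partial_t-L^q)K=-\chi\sum_{j<J}\Big(L^q-\sum_{i<J-j}L_i\Big)K_j+\bO(t^\infty)=\bO\big(t^{(J-\mathsf d)/2-1}\big)
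\end{equation}
uniformly on $\mathcal B$. The term $\bO(t^\infty)$ comes from the derivatives of $\chi$.

\paragraph{Comparison with the heat kernel.}
Let $u\in C_c^\infty(M)$ and $u_s=e^{(t-s)\triangle}u$. Since $\widetilde X_i^q$ lifts $X_i$,
$$
\frac d{ds}\int K(s)\,(u_s\circ\Phi_q)\,dv=\int\big((\partial_s-L^q)K(s)\big)\,(u_s\circ\Phi_q)\,dv.
$$
Since $\Phi_q$ is a submersion, $\|u_s\circ\Phi_q\|_{L^1(\mathcal B)}\leq C\|u_s\|_{L^1}\leq C\|u\|_{L^1}$. Integrating over $0<s<t$ and using \eqref{error}, we get
$$
\Big|\int K(t)\,(u\circ\Phi_q)\,dv-(e^{t\triangle}u)(q)\Big|\leq Ct^{(J-\mathsf d)/2}\|u\|_{L^1}.
$$
The density of $(\Phi_q)_*(K(t)\,dv)$ with respect to $\mu$ and the function $e(t,q,\cdot)$ are continuous. Hence they differ by $\bO(t^{(J-\mathsf d)/2})$ at every point, in particular at $q$.

\paragraph{The density at $q$.}
A nonzero decomposable form $p\in\Lambda^n\g^*$ has a kernel of codimension $n$. For rapidly decreasing $\varphi$ we set
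$$
\mathcal R\varphi(p)=\frac1{|p|}\int_{\ker p}\varphi,
$$
with the Euclidean measure on $\ker p$. If $\varphi$ is a Schwartz function, $\mathcal R\varphi$ is smooth on the cone of these forms, which is a closed submanifold of $\Lambda^n\g^*\setminus\{0\}$. We extend it to an amplitude by means of a tubular neighborhood of the Grassmannian in projective space. A positive function can be given a positive extension.

By \eqref{defp}, $p(q,\eps)$ is the pullback under $\beta_q\delta_\eps$ of the volume form that $\mu$ defines on $T_qM$. By the coarea formula, $\mathcal R\varphi(p(q,\eps))$ is therefore the density at $0$ of
$(\beta_q\delta_\eps)_*(\varphi\,dv)=(\beta_q)_*(\varphi_\eps\,dv)$.
By Lemma \ref{lem_lift}, the fiber of $\Phi_q$ over $q$ is $\mathcal B\cap\ker\beta_q$, and $d\Phi_q=\Theta\beta_q$ along it. We conclude that
$$
e(\eps^2,q,q)=\sum_{j<J}\eps^j\,\mathcal R\Big[k_j\cdot\Big(\frac{\chi}{\det\Theta(q,\cdot)}\circ\delta_\eps\Big)\Big]\big(p(q,\eps)\big)+\bO(\eps^{J-\mathsf d}).
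$$
Use this with $J+\mathsf d$ in place of $J$, and note that $|p|$ is bounded. Expand $(\chi/\det\Theta)\circ\delta_\eps$ in powers of $\eps$; the remainder of order $J$ is $\bO(\eps^J(1+|v|)^J)$. This gives the expansion of the theorem with $F_j=\mathcal R\tilde k_j$, where the $\tilde k_j$ are Schwartz functions, smooth in $q$, with $\tilde k_0=h$ and $\tilde k_j\circ\delta_{-1}=(-1)^j\tilde k_j$.

Since $p(q,-\eps)=\delta_{-1}^*p(q,\eps)$, each term is even in $\eps$. Finally, $\mathcal Rh>0$ because $h\geq0$ and $h(0)>0$. \qed

\subsection{Change of generators and nilpotentization}

\begin{lemma}\label{lem_change}
Replace $X$ by $X'=XB$, where $B$ is a smooth invertible matrix, and replace $\mu$ by another smooth positive measure. Then $p$ becomes $p'(q,\eps)=C(q,\eps)p(q,\eps)$, where the matrix $C$ is smooth and invertible for all $\eps\in\R$. Smooth dependence on parameters is preserved.
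\end{lemma}

\begin{proof}
By the Leibniz rule, $\beta'_q=\beta_q\mathsf B(q)$, where $\mathsf B(q)$ is smooth and maps $\g_j$ into $\g_1\oplus\cdots\oplus\g_j$. Its diagonal blocks form the automorphism of $\g$ induced by $B(q)$. Hence $\delta_{1/\eps}\mathsf B(q)\delta_\eps$ is polynomial in $\eps$ and is invertible for every $\eps$. We take for $C$ its action on $\Lambda^n\g^*$, multiplied by the ratio of the two measures.
\end{proof}

If $X$ and $X'$ only generate the same module, then $(X,0)$ and $(0,X')$ are both obtained from $(X,X')$ by invertible matrices. So the lemma applies once zero vector fields are appended, which does not change $\triangle$. By Theorem \ref{thmA},
\begin{equation}\label{twosided}
e(\eps^2,q,q)=(1+\bO(\eps))\,F_0(p(q,\eps))\asymp|p(q,\eps)|^{-1}\qquad\text{as }\eps\to0^+,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Thus the order of magnitude of $e(\eps^2,q,q)$ depends only on $D$.

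\begin{lemma}\label{lem_nilp}
In privileged coordinates at $q$, with dilations $\delta_\tau$, let $\widehat p^{\,q}$ be the map \eqref{defp} of the nilpotentized structure. Then
$$
\widehat e^{\,q}(\eps^2,x,x)=F_0(\widehat p^{\,q}(x,\eps))=\lim_{\tau\to0^+}\tau^{\Q(q)}F_0\big(p(\delta_\tau x,\tau\eps)\big).
$$
\end{lemma}

\begin{proof}
The first two expressions are homogeneous of degree $-\Q(q)$ under $(x,\eps)\mapsto(\delta_\tau x,\tau\eps)$. By Theorem \ref{thmA}, applied to $\widehat X^q$ near $0$, their ratio tends to $1$ as $\tau\to0$. So they are equal. Next, $\tau^{-\Q(q)}p(\delta_\tau x,\tau\eps)$ is the map \eqref{defp} of $\tau\delta_\tau^*X$ and $\tau^{-\Q(q)}\delta_\tau^*\mu$, and hence tends to $\widehat p^{\,q}(x,\eps)$.
\end{proof}

\subsection{From expansions to Weyl laws}

\begin{lemma}\label{lem_weyl}
Assume that, for every smooth $f$, $\Tr(\mathcal M_fe^{t\triangle})$ has an asymptotic expansion in the scale $t^{j/\ell-\gamma}|\ln t|^i$, with $j\in\N$ and $0\leq i\leq n$. Assume also that $\Tr(e^{t\triangle})\asymp t^{-\gamma}|\ln t|^k$. Then a Weyl law of type $(\gamma,k,\ell)$ holds.
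\end{lemma}

\begin{proof}
The positive measures $t^\gamma|\ln t|^{-k}e(t,q,q)\,d\mu(q)$ have bounded mass as $t\to0$ and converge on smooth functions. This gives \eqref{lead}. By Borel's lemma, \eqref{full} holds up to a remainder $\bO(t^\infty)$. Every derivative of this remainder is bounded by a power of $1/t$, because $\partial_t^j\Tr(\mathcal M_fe^{t\triangle})=\bO(t^{-j}\,\Tr(e^{t\triangle/2}))$. By interpolation, every derivative is $\bO(t^\infty)$. So the remainder can be absorbed in $G_0$.
\end{proof}

\part{Equiregular case}

\section{Proof of Theorem \ref{thmI}}

The lowest power of $\eps$ that occurs in $p(q,\eps)$ is $\Q(q)$. Hence, on the regular region,
\begin{equation}\label{regular}
p(q,\eps)=\eps^{\Q}\,\tilde p(q,\eps),
\end{equation}
where $\tilde p$ is smooth and does not vanish, even at $\eps=0$. By Theorem \ref{thmA}, $\eps^\Q e(\eps^2,q,q)$ is asymptotic to $\sum_j\eps^jF_j(q,\tilde p(q,\eps))$, whose terms are smooth and even in $\eps$. It therefore has a uniform expansion in powers of $t=\eps^2$, with smooth coefficients. By Lemma \ref{lem_nilp}, the first coefficient is $\widehat e^{\,q}(1,0,0)>0$. We conclude by Lemma \ref{lem_weyl}. \qed

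\part{Singular case}

\section{Preliminaries}\label{sec_prelim}

We call \emph{admissible} a function on $M\times(0,+\infty)$ of the form
$$
A(q,\eps)=F\big(q,\eps,p(q,\eps)\big),
$$
where the amplitude $F$ is smooth up to $\eps=0$ and vanishes for large $\eps$. Supports are taken in $M\times[0,+\infty)$. By Lemma \ref{lem_change}, this class is unchanged under $X\mapsto XB$ and under a change of measure. The main example is
$$
H(q,\eps)=\theta(\eps)F_0(p(q,\eps)),
$$
where $\theta\geq0$ is a cut-off function equal to $1$ near $0$. Since $|p|\geq c\,\eps^{nr}$ for $\eps\leq1$, the Mellin transform
$$
\zeta_A(s)=\int_0^{+\infty}\!\!\int_MA(q,\eps)\,\eps^{s-1}\,d\mu(q)\,d\eps
$$
is defined for large $\mathrm{Re}\,s$. We call it \emph{tame} if it extends meromorphically to $\mathbb C$, has only real poles, and decreases rapidly as $|\mathrm{Im}\,s|\to\infty$, uniformly in vertical strips. If $A$ vanishes near $\eps=0$, then $\zeta_A$ is entire and tame.

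If $\zeta_A$ is tame, its poles give a complete expansion of $\int_MA\,d\mu$ (Lemma \ref{lem_mellin}). By Theorem \ref{thmA}, $f(q)e(\eps^2,q,q)$ is admissible up to an arbitrarily high power of $\eps$. In view of Lemma \ref{lem_weyl} and \eqref{twosided}, a Weyl law of type $(\gamma,k,\ell)$ follows from these two facts:
\begin{itemize}
\item[(a)] for every admissible $A$, $\zeta_A$ is tame, with poles in $2\gamma-\frac2\ell\N$ of order at most $n+1$;
\item[(b)] $\zeta_H$ has a pole of order exactly $k+1$ at $2\gamma$.
\end{itemize}
The measure $\nu$ is then given by
\begin{equation}\label{nu}
\int_Mf\,d\nu=\frac1{2^k\,k!}\lim_{s\to2\gamma}(s-2\gamma)^{k+1}\zeta_{fH}(s).
\end{equation}
The next two sections verify (a) and (b). They are independent of each other.

\section{Local Weyl law in the nilpotentizable case}

\subsection{Transverse dilations}

Let $q_0$ belong to a singular stratum $S$, and set $\Q=\Q(q_0)$. Nonholonomic orders depend only on $D$, so the charts $\phi^q$ are privileged, and we compute nilpotentizations in them. For $q\in S$ near $q_0$, set $\delta^q_\tau=(\phi^q)^{-1}\circ\delta_\tau\circ\phi^q$. Lemma \ref{lem_change} and the homogeneity of $\widehat p^{\,q}$ give
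\begin{equation}\label{scaling}
p(\delta_\tau^qx,\tau\eps)=\tau^\Q\,C(q,x,\tau,\eps)\,p(x,\eps)
\end{equation}
whenever $x$ and $\delta^q_\tau x$ are in the chart. The matrix $C$ is smooth and invertible, also at $\tau=0$ and at $\eps=0$.

Let $V=d\phi^{q_0}(T_{q_0}S)$. Let $\R^n_j=d\phi^{q_0}(D^j(q_0))$, which is the span of the coordinate axes of weight at most $j$. For each $j$, choose axes of weight $j$ that span a complement of $\R^n_{j-1}+(V\cap\R^n_j)$ in $\R^n_j$. Together they span a complement $T$ of $V$, and their weights add up to $\Q-\Q^S$. Thus $(q,y)\mapsto(\phi^q)^{-1}(y)$ defines coordinates $(q,y)\in S\times T$ near $q_0$. We shrink their domain so that $S=\{y=0\}$ there and all other points belong to strata $S'>S$. We write $d\mu=\rho(q,y)\,dq\,dy$ and $d\mu_S=\rho(q,0)\,dq$. For the regular stratum we take $T=\{0\}$ and use \eqref{regular} instead of \eqref{scaling}.

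Choose a smooth function $\psi(y,\eps)\geq0$, with small compact support not containing $(0,0)$, such that
$$
\int_0^{+\infty}\psi(\delta_{1/\tau}y,\eps/\tau)\,\frac{d\tau}\tau=1\qquad\text{for }(y,\eps)\neq(0,0).
$$
Any such function that is positive somewhere on each dilation orbit can be normalized in this way. Let $A$ be admissible, with amplitude supported near $q_0$. Inserting this identity in $\zeta_A$ and rescaling $(y,\eps)$, we obtain
\begin{equation}\label{recursion}
\zeta_A(s)=\int_0^{+\infty}\tau^{s-\Q^S}\,\zeta_{A_\tau}(s)\,\frac{d\tau}\tau,
\end{equation}
where
$$
A_\tau(q,y,\eps)=\psi(y,\eps)\,\frac{\rho(q,\delta_\tau y)}{\rho(q,y)}\,\tau^\Q A(q,\delta_\tau y,\tau\eps).
$$
By \eqref{scaling}, $A_\tau$ is admissible, and its amplitude is smooth in $\tau\geq0$ and vanishes for large $\tau$. Its support stays in a fixed compact set that does not meet $S\times\{\eps=0\}$.

\subsection{Proof of Theorem \ref{thmII1}: expansion and support}

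\paragraph{Poles.}
We claim that, if $A$ is supported near a point of $S$, then $\zeta_A$ is tame, its poles are integers, and its pole at $j$ has order at most $m_j(S)$. We also claim that $\zeta_A$ depends smoothly, with locally uniform bounds, on any parameter on which the amplitude depends smoothly.

We argue by descending induction on $\dim S$. By a partition of unity, $A_\tau$ is a finite sum of functions that vanish near $\eps=0$ or are supported near points of strata $S'>S$. So $\zeta_{A_\tau}$ is tame and smooth in $\tau$, and its pole at $j$ has order at most $\max_{S'>S}m_j(S')$. This maximum is $0$ for the regular stratum. By \eqref{parts}, the integration in \eqref{recursion} preserves tameness and raises the order by at most one, and only at the integers $j\leq\Q^S$. This proves the claim, and hence (a).

\paragraph{The leading coefficient.}
Set $R_l(A)=\lim_{s\to\kappa}(s-\kappa)^l\zeta_A(s)$. This is finite if $l\geq m_\kappa(S)$ for all strata $S$ that meet the support of $A$ at $\eps=0$. By Lemma \ref{lem_mellin}, the integral defining $\zeta_A(s)$ converges for $s>\kappa$. Hence, if $A\geq0$, the map $f\mapsto R_l(fA)$ is a positive measure, which we denote by $\nu_l[A]$. If $A$ is supported near $q_0\in S$ and $l=m_\kappa(S)$, then \eqref{recursion} gives
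\begin{equation}\label{residue}
R_l(A)=\begin{cases}
R_{l-1}(A_0)&\text{if }\Q^S=\kappa,\\[1mm]
\displaystyle\int_0^{+\infty}\tau^{\kappa-\Q^S}R_l(A_\tau)\,\frac{d\tau}\tau&\text{if }\Q^S<\kappa.
\end{cases}
\end{equation}

We claim that $R_l(A)>0$ if the amplitude of $A$ is nonnegative and is positive above $(q_0,0)$. This is clear on the regular stratum. On another stratum $S$, choose $S'>S$ with $m_\kappa(S')$ maximal, then a point $(q',y')\in S'$ close to $q_0$, and then $\psi$ with $\psi(y',0)>0$. For small $\tau\geq0$, the amplitude of $A_\tau$ is positive above $(q',y',0)$. The claim follows from \eqref{residue} by descending induction. Applied to $H$, it proves (b). It also shows that every leading stratum lies in $\supp(\nu)$.

\paragraph{Support.}
For $l\geq1$, the measure $\nu_l[A]$ is carried by the strata with $\Q^S=\kappa$ and $m_\kappa(S)=l$. Indeed, it vanishes near $S$ if $m_\kappa(S)<l$. Suppose that $m_\kappa(S)=l$ and $\Q^S<\kappa$. Let $\|\cdot\|$ be a homogeneous norm on $T$, and let $0\leq f\leq1$ be supported near $q_0$ in $\{\|y\|\leq\eta\}$. Then $(fA)_\tau$ vanishes near $\eps=0$ unless $\tau\leq C\eta$. By \eqref{residue}, $R_l(fA)=\bO(\eta^{\kappa-\Q^S})$, so $S$ has measure zero.

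By \eqref{nu}, $\nu$ is a multiple of $\nu_{m_\kappa}[H]$. It is therefore carried by the leading strata, and its support is the closure of their union.

\subsection{Proof of Theorem \ref{thmII1}: the density}\label{sec_density}

\paragraph{Multiple nilpotentization.}
Let $\Q^S=\kappa$ and $l=m_\kappa(S)$, and set $\mathrm{pr}(q,y)=q$. Since $(fA)_0=(f\circ\mathrm{pr})A_0$, formula \eqref{residue} says that, near $q_0$,
\begin{equation}\label{push}
\nu_l[A]=\mathrm{pr}_*\,\nu_{l-1}[A_0].
\end{equation}
By Lemma \ref{lem_nilp}, passing from $H$ to $H_0$ nilpotentizes the heat kernel:
$$
H_0\,d\mu=\psi(y,\eps)\,\widehat e^{\,q}(\eps^2,y,y)\,d\mu_S(q)\,dy.
$$

If $l=1$, we integrate this against $\eps^{\kappa-1}d\eps$. The homogeneity of $\widehat e^{\,q}$ and the normalization of $\psi$ then give the \emph{transverse trace}:
\begin{equation}\label{transverse}
\frac{d\nu}{d\mu_S}(q)=\int_T\widehat e^{\,q}(1,y,y)\,dy\qquad\text{on each leading stratum, if }m_\kappa=1.
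\end{equation}

If $l\geq2$, the measure $\nu_{l-1}[H_0]$ is carried by strata $S_2>S$ of Hausdorff dimension $\kappa$. After a partition of unity, we apply \eqref{push} again near each point $q_2$ of such a stratum. By Lemmas \ref{lem_change} and \ref{lem_nilp}, $\widehat e^{\,q}(\eps^2,\phi^q(x),\phi^q(x))$ is given by an amplitude that is smooth in the parameter $q$. In the limit $\tau\to0$ at $q_2$, this parameter can therefore be frozen at $q_1=\mathrm{pr}(q_2)$. By Lemma \ref{lem_nilp}, the limit replaces $\widehat e^{\,q_1}$ by $\widehat e^{\,q_1,q_2}$.

After $l$ steps we reach $\nu_0$, which is an ordinary integral. Thus $\nu_l[H]$ is a sum, over chains $S<S_2<\cdots<S_l$ of strata of Hausdorff dimension $\kappa$ and over the partitions of unity, of the images under the successive projections of the measures
$$
c\ \widehat e^{\,q_1,\ldots,q_l}(\eps^2,y,y)\,\eps^{\kappa-1}\,d\eps\,dy\,d\mu_{S_l}(q_l).
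$$
Here $c$ is the product of the cut-off functions and ratios of densities introduced along the way.

\paragraph{Smoothness.}
If the regular stratum is leading, the density on it is $\widehat e^{\,q}(1,0,0)$, which is smooth. Let $q_0$ belong to a singular leading stratum $S$, so that $\supp(\nu)=S$ near $q_0$. By \eqref{scaling}, the local diffeomorphisms $\sigma_q=\delta^q_{1/2}\circ\delta_2^{q_0}$ satisfy $p(\sigma_qx,\eps)=C\,p(x,\eps)$ with $C$ smooth and invertible. They therefore change $H\,d\mu$ by a factor bounded above and below, and so they preserve $\supp(\nu)=S$ near $q_0$.

Hence the vector fields $\xi_i=\partial_{q_i}\sigma_q|_{q=q_0}$ are tangent to $S$. Differentiating $\delta^q_{1/2}(q)=q$ gives $\xi_i(q_0)=(\mathrm{id}-d\delta^{q_0}_{1/2})\partial_{q_i}$. As $1$ is not an eigenvalue of $d\delta_{1/2}^{q_0}$, the $\xi_i$ form a frame of $TS$ near $q_0$. Moreover $\xi_ip=C_ip$ with $C_i$ smooth, so $\xi_i$ preserves admissibility. Every admissible function is $\bO(H)$ as $\eps\to0$. Integration by parts in \eqref{nu} thus gives
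$$
\Big|\int\xi_{i_1}\cdots\xi_{i_j}f\,d\nu\Big|\leq\mathrm{Cst}\,\sup_S|f|
$$
for $f$ supported near $q_0$. All derivatives of $\nu$ on $S$ are therefore measures, and $\nu$ has a smooth density on $S$. \qed

\paragraph{The case of one singular stratum.}
Assume that $\Sing=S$. If $\Q^S\neq\Q^{M\setminus S}$, then $m_\kappa=1$. Formula \eqref{transverse} gives the transverse trace on $S$ if $\Q^S>\Q^{M\setminus S}$, and it gives $d\nu=\widehat e^{\,q}(1,0,0)\,d\mu$ if $\Q^S<\Q^{M\setminus S}$.

If $\Q^S=\Q^{M\setminus S}=\kappa$, then $m_\kappa=2$, and two applications of \eqref{push} give
$$
\frac{d\nu}{d\mu_S}(q)=\frac12\int_T\psi(y,0)\,\widehat e^{\,q,y}(1,0,0)\,dy.
$$
The measure $\widehat e^{\,q,y}(1,0,0)\,dy$ is invariant under dilations. In polar coordinates, the density is therefore half of the integral of $\widehat e^{\,q,y}(1,0,0)$ over a transverse sphere.

To find the second term, let $f$ be supported in a coordinate tube $\{\|y\|\leq1\}$, and write $x=(q,y)$. On the set $\|y\|+\eps=1$ we have $|p|\geq c\,\eps^\kappa$, by \eqref{regular}. Theorem \ref{thmA}, Lemma \ref{lem_nilp} and \eqref{scaling} with $\tau=\|y\|+\eps$ then give
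$$
\eps^\kappa\big|(f\rho)(x)\,e(\eps^2,x,x)-(f\rho)(q,0)\,\widehat e^{\,q}(\eps^2,y,y)\big|\leq C\tau^{1+\kappa-\Q}\leq C\|y\|^{1+\kappa-\Q}.
$$
The right-hand side is integrable, since the weights of $T$ add up to $\Q-\kappa$. By dominated convergence,
\begin{multline*}
\eps^\kappa\,\Tr(\mathcal M_fe^{\eps^2\triangle})=\int_Sf(q)\int_{\|y\|\leq1/\eps}\widehat e^{\,q}(1,y,y)\,dy\,d\mu_S(q)\\
+\int_{\|y\|\leq1}\Big((f\rho)(x)\,\widehat e^{\,x}(1,0,0)-(f\rho)(q,0)\,\widehat e^{\,q,y}(1,0,0)\Big)\,dq\,dy+\mathrm o(1).
\end{multline*}
So the coefficient of $t^{-\kappa/2}$ is the sum of the two Hadamard finite parts found in \cite{CHT},
$$
\mathrm{p.f.}\int_Sf(q)\int_T\widehat e^{\,q}(1,y,y)\,dy\,d\mu_S(q)\ +\ \mathrm{p.f.}\int_{M\setminus S}f(x)\,\widehat e^{\,x}(1,0,0)\,d\mu(x).
$$
They are the constant terms of the integrals truncated to $\|y\|\leq1/\eps$ and to $\|y\|\geq\eps$, respectively.

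\section{Local Weyl law in the analytic case}

\subsection{Proof of Theorem \ref{thmII2}}\label{sec_proofII2}

\paragraph{Reduction to monomials.}
By Lemma \ref{lem_change} and the comment after it, near any point of $M$ we may compute $p$ with analytic generators and with the Lebesgue measure of an analytic chart. Then $p$ is analytic, and $H$ still has a positive amplitude near $\eps=0$.

Let $\pi:\widetilde W\to W\subset M\times\R$ be a local resolution of the function $\eps\,|p(q,\eps)|^2$ (Appendix \ref{app_facts}). We cover $M$ by finitely many open sets $U$, each with $\overline U\times\{0\}$ contained in such a $W$. Let $Z\subset\widetilde W$ be the set of points above $U\times\{0\}$ that are limits of points where $\eps>0$.

A factor of a monomial is a monomial times a unit, and an analytic function bounded by a monomial is divisible by it. Hence each $z\in Z$ is the center of coordinates $y=(y_0,\ldots,y_n)$ in which
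\begin{equation}\label{monomial}
\eps=\pm y^a,\qquad p=y^c\,\tilde p(y),\qquad\det d\pi=\text{unit}\times\prod_iy_i^{b_i-1},
\end{equation}
where $\tilde p$ is analytic and nonvanishing and $b_i\geq1$. Since $a\neq0$, we were able to absorb the unit in $\eps$ into a coordinate. If $a_i=0$ then $c_i=0$, because $p\neq0$ for $\eps\neq0$.

Let $A$ be admissible, with amplitude $F$. In these coordinates,
$$
A\circ\pi=|y^c|^{-1}F\big(\pi(y),\tilde p(y)\big),
$$
and the last factor is smooth. We use partitions of unity on $M$ and on $\widetilde W$, and we split each chart into orthants. Since $\pi$ is proper, $\zeta_A$ is the sum of an entire tame function and finitely many integrals
\begin{equation}\label{orthant}
\int_{(0,+\infty)^{n+1}}\varphi(y)\prod_{i=0}^ny_i^{\,a_i(s-1)+b_i-c_i}\,\frac{dy_i}{y_i},\qquad\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}

\paragraph{Poles.}
Apply \eqref{parts} in each variable with $a_i>0$. It shows that \eqref{orthant} is tame. Each such variable contributes simple poles on $s_i-\N/a_i$, where
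$$
s_i=1+\frac{c_i-b_i}{a_i}\in\mathbb Q.
$$
So all poles have order at most $n+1$.

Let $s(z)$ be the largest of the $s_i$, and let $m(z)$ be the number of indices that attain it. The integers $a_i$, $b_i-1$, $c_i$ are orders of vanishing along the branches of $\{\eps=0\}$. So, at another point of $Z$ in the same chart, the pair $(s,m)$ is computed from the indices $i$ for which $y_i=0$ at that point. In particular $(s,m)$ takes finitely many values. We define $(2\gamma,k+1)$ as its lexicographic maximum over all the sets $Z$, and $Z^*\subset Z$ as the set where this maximum is attained. Then $\gamma\in\mathbb Q$, $0\leq k\leq n$, and (a) holds for some $\ell$.

\paragraph{The leading coefficient and its support.}
Take $A=fH$. Then $\varphi$ is the product of $f\circ\pi$, the functions of the partitions of unity and a positive function. The coefficient of $(s-2\gamma)^{-k-1}$ in \eqref{orthant} is zero unless the chart is centered on $Z^*$. In that case, let $I=\{i\mid a_i>0,\ s_i=2\gamma\}$. The coefficient is
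\begin{equation}\label{face}
\prod_{i\in I}\frac1{a_i}\ \int\varphi\big|_{y_I=0}\ \prod_{i\notin I}y_i^{\,a_i(2\gamma-1)+b_i-c_i}\,\frac{dy_i}{y_i},
\end{equation}
and all the exponents in it are positive. In this chart, $Z^*$ is the union of the closed faces $\{y_I=0\}$ of the orthants on which $\eps>0$. A chart not centered on $Z^*$ does not meet $Z^*$.

For $f\geq0$, the sum of the terms \eqref{face} is therefore positive if and only if $f$ is positive at some point of one of the sets $\pi(Z^*)$. This proves (b), and it shows that $\supp(\nu)\cap U=\pi(Z^*)$. Since $Z^*$ is closed and semianalytic above $U$ and $\pi$ is proper, $\supp(\nu)$ is subanalytic.

Stratify this set. On a stratum $S$, the functions $\dim D^j$ and $\dim(D^j\cap TS)$ are subanalytic and integer-valued. They are thus locally constant outside a subanalytic set of lower dimension. Refining the stratification by descending induction on the dimension makes all strata equisingular.

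\paragraph{The exponents.}
By \eqref{twosided}, $\gamma$ and $k$ depend only on $D$. By \eqref{twosided} and the volume estimate of \cite{NSW},
$$
\Tr(e^{\eps^2\triangle})\asymp\int_M\frac{d\mu(q)}{\mu(B(q,\eps))}.
$$
Take a maximal $2\eps$-separated subset of $M$. The balls of radius $\eps$ around its points are disjoint, and by volume doubling each of them contributes at least a fixed positive constant to this integral. Hence $M$ is covered by $\bO(\eps^{-2\gamma}|\ln\eps|^k)$ balls of radius $2\eps$. Its Hausdorff dimension $\kappa$ is therefore at most $2\gamma$. \qed

\subsection{Examples}\label{sec_examples}

The following examples disprove, in order, the three assertions listed in the introduction. Let $\T=\R/2\pi\mathbb Z$. On $\T^{n-1}_x\times\T_z$ we take the vector fields $\partial_{x_1},\ldots,\partial_{x_{n-1}}$ and finitely many fields $a_\alpha(x)\partial_z$. In a chart where the $a_\alpha$ are polynomials, and for $r$ large,
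$$
|p|\asymp\eps^n\sum_{\alpha,\beta}\eps^{|\beta|}|\partial^\beta a_\alpha(x)|\asymp\eps^n\max_\alpha\sup_{|x'-x|\leq\eps}|a_\alpha(x')|.
$$
We insert this in \eqref{twosided}. Near the points where the sines of all the variables $x_i$ vanish, we use these sines as coordinates.

\begin{example}
Let $n=2$ and $a=\sin^3x$. The structure is analytic and nilpotentizable. Its strata have Hausdorff dimensions $4$ and $2$, and each dimension occurs once in a chain. We have $\Tr(e^{t\triangle})\asymp t^{-2}$, so $k=0$. For $f=\sin^2x$, however,
$$
\Tr(\mathcal M_fe^{\eps^2\triangle})\asymp\frac1{\eps^2}\int_0^1\frac{x^2\,dx}{(x+\eps)^3}\asymp\frac{|\ln\eps|}{\eps^2}.
$$
So a logarithm occurs in \eqref{full}, which Theorems II.1 and II.2 of \cite{CHT} would both exclude.
\end{example}

\begin{example}
Let $n=6$, and write $(x,u,w)\in\T^3\times\T\times\T$ for the first five variables. Let the $a_\alpha$ be all products of three factors taken, with repetition, from
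$$
\sin u\,\sin w,\qquad\sin^2w,\qquad b=2\sum_{i=1}^3\sin^2x_i-\sin^4u.
$$
The singular set is $\{\sin w=b=0\}$. Let $S_1$ be the part where $\sin u=0$, and let $S_2$ be the rest.

The set $S_1$ consists of circles on which the $a_\alpha$ vanish to order $6$, so $\Q^{S_1}=7$. Near $S_2$, the functions $\sin w$ and $b$ are part of a coordinate system, and the $a_\alpha$ generate the ideal $(\sin w,b)^3$. So $\Q^{S_2}=3+4=7$. The regular region has dimension $6$. Since $S_1<S_2$, we have $\kappa=7$ and $m_\kappa=2$.

A neighborhood of a point of $S_2$ contributes
$\bO\big(\eps^{-6}\iint(|w|+|b|+\eps)^{-3}\,dw\,db\big)=\bO(\eps^{-7})$
to the trace. Near $S_1$, with $\eta=|u|+\eps$,
$$
|p|\geq c\,\eps^6\big(\eta|w|+\eta\eps+\big|2|x|^2-u^4\big|\big)^3.
$$
Integrate in $w$, set $s=2|x|^2$, and use $\sqrt s\leq u^2+|s-u^4|^{1/2}$. The contribution is at most
$$
\frac C{\eps^6}\int_{-1}^1\!\int_0^{+\infty}\frac{\sqrt s\ ds\,du}{\eta\,(\eta\eps+|s-u^4|)^2}\leq\frac C{\eps^6}\int_{-1}^1\Big(\frac{u^2}{\eta^2\eps}+\frac1{\eta^{3/2}\eps^{1/2}}\Big)du\leq\frac C{\eps^7}.
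$$
Hence $\gamma=7/2=\kappa/2$, while $k=0<m_\kappa-1$. The example rests on the failure of semicontinuity of real integrability exponents, a phenomenon known from Varchenko's work \cite{Var}.
\end{example}

\begin{example}
Let $n=5$ and $a=\xi\eta+\xi^3+\eta^3$, where $\xi=\sin^2x_1+\sin^2x_2$ and $\eta=\sin^2x_3+\sin^2x_4$. The singular set is a disjoint union of equisingular circles, so a chain contains at most one singular stratum. Yet $k=2$, because
$$
\Tr(e^{t\triangle})\asymp\frac1{t^{5/2}}\int_t^1\!\!\int_t^1\frac{d\xi\,d\eta}{\xi\eta+\xi^3+\eta^3}\asymp\frac{|\ln t|^2}{t^{5/2}}.
$$
Indeed, the integrand is at most $1/\xi\eta$, and it is at least $1/3\xi\eta$ when $\xi^2\leq\eta\leq\sqrt\xi$.
\end{example}

\appendix
\part{Appendix}

\section{Classical results}\label{app_facts}

\paragraph{Heat kernels.}
Under H\"ormander's condition, $e^{t\triangle}$ is a symmetric sub-Markov semigroup with a smooth kernel. In particular it contracts $L^1$. For $u\in C_c^\infty(M)$, the function $e^{t\triangle}u$ is smooth on $[0,+\infty)\times M$. On a stratified group, the heat kernel $h$ at time $1$ is a nonnegative Schwartz function of integral $1$ \cite[Chapter 1]{FS}. By symmetry and the semigroup property, $h(0)=\|h_{1/\sqrt2}\|_{L^2}^2>0$. Since the automorphism $\delta_{-1}$ preserves $L_0$, we have $h\circ\delta_{-1}=h$.

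\paragraph{Nilpotentization \cite{Bel}.}
In privileged coordinates at $q$, $\tau\delta_\tau^*X$ and $\tau^{-\Q(q)}\delta_\tau^*\mu$ converge in $C^\infty$ as $\tau\to0^+$. The limits are a homogeneous bracket-generating family $\widehat X^q$ on $\R^n$ and a multiple $\widehat\mu^q$ of the Lebesgue measure. By definition, $\widehat e^{\,q}$ is the heat kernel of $(\widehat X^q,\widehat\mu^q)$.

\paragraph{Volumes of balls \cite{NSW}.}
The sR balls satisfy $\mu(B(q,\eps))\asymp|p(q,\eps)|$, uniformly for $q\in M$ and small $\eps$. In particular $\mu$ is doubling. We use this only to prove that $\gamma\geq\kappa/2$.

\paragraph{Resolution of singularities (\cite{Hir}; see \cite[Theorem 2.3]{Wat} for this form).}
Let $P\not\equiv0$ be real analytic near a point of $\R^{n+1}$ at which it vanishes. There are a neighborhood $W$ of this point, an analytic manifold $\widetilde W$ and a proper analytic map $\pi:\widetilde W\to W$ that is a diffeomorphism above $\{P\neq0\}$. Moreover, each point of $\widetilde W$ is the center of analytic coordinates in which $P\circ\pi$ and $\det d\pi$ are monomials times units, that is, times nonvanishing analytic functions.

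\paragraph{Subanalytic sets \cite{BM,Hir2}.}
The image of a closed semianalytic set under a proper analytic map is subanalytic. Any finite family of subanalytic sets is compatible with a Whitney stratification by subanalytic analytic submanifolds. The tangent bundle of such a submanifold is subanalytic.

\section{Asymptotic expansions and Mellin transforms}

For $\varphi\in C_c^\infty(\R)$, $\mathrm{Re}\,z>0$ and $L\geq1$, integration by parts gives
\begin{equation}\label{parts}
\int_0^{+\infty}y^z\varphi(y)\,\frac{dy}y=\frac{(-1)^L}{z(z+1)\cdots(z+L-1)}\int_0^{+\infty}y^{z+L}\varphi^{(L)}(y)\,\frac{dy}y.
\end{equation}
Since $L$ is arbitrary, the left-hand side is tame. Its poles are simple and lie in $-\N$, and its residue at $0$ is $\varphi(0)$. The formula also applies when $\varphi$ depends on parameters.

\begin{lemma}\label{lem_mellin}
Let $u$ be continuous on $(0,+\infty)$, zero for large $\eps$, and bounded by a power of $1/\eps$. If $\zeta(s)=\int_0^{+\infty}u(\eps)\eps^{s-1}d\eps$ is tame, then $u$ has a complete asymptotic expansion as $\eps\to0^+$. Each polar term $c\,(s-s_0)^{-i-1}$ of $\zeta$ contributes the term $c\,\eps^{-s_0}|\ln\eps|^i/i!$, and there are no other terms.
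\end{lemma}

\begin{proof}
For large $\sigma$, Fourier inversion gives $u(\eps)=\frac1{2\pi\mathrm i}\int_{\mathrm{Re}\,s=\sigma}\eps^{-s}\zeta(s)\,ds$. Move the contour to a line $\mathrm{Re}\,s=-\sigma'$ that contains no pole. The residues are the stated terms, and the new integral is $\bO(\eps^{\sigma'})$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AMY} I.~Androulidakis, O.~Mohsen, R.~Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

\bibitem{At} M.~F.~Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970), 145--150.

\bibitem{Bel} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{BA} G.~Ben Arous, \emph{D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique sur la diagonale}, Ann. Inst. Fourier 39 (1989), 73--99.

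\bibitem{BG} I.~N.~Bernstein, S.~I.~Gelfand, \emph{Meromorphic property of the functions $P^\lambda$}, Funct. Anal. Appl. 3 (1969), 68--69.

\bibitem{BM} E.~Bierstone, P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{CCL} H.~Chen, H.-G.~Chen, J.-N.~Li, \emph{Asymptotic behaviour of Dirichlet eigenvalues for homogeneous H\"ormander operators and algebraic geometry approach}, arXiv:2203.10450.

\bibitem{CHT0} Y.~Colin de Verdi\`ere, L.~Hillairet, E.~Tr\'elat, \emph{Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results}, Ann. H. Lebesgue 4 (2021), 897--971.

\bibitem{CHT} Y.~Colin de Verdi\`ere, L.~Hillairet, E.~Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians}, arXiv:2212.02920 (December 2022).

\bibitem{FP} C.~Fefferman, D.~H.~Phong, \emph{Subelliptic eigenvalue problems}, in Conference on Harmonic Analysis in Honor of Antoni Zygmund, Wadsworth, 1983, 590--606.

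\bibitem{Fol} G.~B.~Folland, \emph{On the Rothschild--Stein lifting theorem}, Comm. Partial Differential Equations 2 (1977), 165--191.

\bibitem{FS} G.~B.~Folland, E.~M.~Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{GJ} R.~Ghezzi, F.~Jean, \emph{Hausdorff volume in non equiregular sub-Riemannian manifolds}, Nonlinear Anal. 126 (2015), 345--377.

\bibitem{Good} R.~Goodman, \emph{Lifting vector fields to nilpotent Lie groups}, J. Math. Pures Appl. 57 (1978).

\bibitem{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem{Hir2} H.~Hironaka, \emph{Subanalytic sets}, in Number Theory, Algebraic Geometry and Commutative Algebra, Kinokuniya, 1973, 453--493.

\bibitem{JS} D.~Jerison, A.~S\'anchez-Calle, \emph{Estimates for the heat kernel for a sum of squares of vector fields}, Indiana Univ. Math. J. 35 (1986), 835--854.

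\bibitem{Met} G.~M\'etivier, \emph{Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques}, Comm. Partial Differential Equations 1 (1976), 467--519.

\bibitem{Moh} O.~Mohsen, \emph{Tangent groupoid and tangent cones in sub-Riemannian geometry}, arXiv:2212.01652.

\bibitem{Moh2} O.~Mohsen, \emph{Microlocal maximal hypoellipticity from the geometric viewpoint: I}, arXiv:2601.22122.

\bibitem{NSW} A.~Nagel, E.~M.~Stein, S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem{RS} L.~P.~Rothschild, E.~M.~Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\bibitem{Var} A.~N.~Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. 10 (1976), 175--196.

\bibitem{Wat} S.~Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}, Cambridge University Press, 2009.

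\end{thebibliography}
}

\end{document}
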